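\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb C)}
\newcommand{\CC}{\mathcal C}
\newcommand{\s}{\sigma}
\newcommand{\cross}[3]{%
 \draw (#2,#3) .. controls +(0,.5) and +(0,-.5) .. (#1,#3+1);
 \draw[preaction={draw,white,line width=5pt}]
   (#1,#3) .. controls +(0,.5) and +(0,-.5) .. (#2,#3+1);
 \draw (6-#1-#2,#3) -- +(0,1);}

\begin{document}

\title[Large boundary slopes of alternating knots]{Large boundary slopes of alternating knots from colored braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ishikawa, Mattman, Namiki and Shimokawa that the boundary slope diameter of alternating knots has no linear bound in terms of the crossing number. The proof is an explicit calculation with $2\times2$ matrices.
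\end{abstract}

\maketitle

\section{Introduction}

For a knot $K$ in $S^3$, write $c(K)$ for the crossing number and $\diam(K)$ for the largest difference between two non-meridional boundary slopes. The latter is finite, since $K$ has only finitely many boundary slopes~\cite{Hatcher}.

Mattman, Maybrun and Robinson~\cite{MMR} proved that $\diam(K)=2c(K)$ for $2$-bridge knots. Ichihara and Mizushima~\cite{IM} proved that $\diam(K)\le 2c(K)$ for Montesinos knots. This inequality fails for the alternating knot $8_{17}$, as can be read from Culler's table of A-polynomials~\cite{Culler}. Ishikawa, Mattman, Namiki and Shimokawa~\cite{IMNS} showed that, for alternating knots, no constant can take the place of $2$.

\begin{thm}[\cite{IMNS}]\label{thm:main}
The ratio $\diam(K)/c(K)$ is unbounded on the set of nontrivial alternating knots. Indeed, there are alternating knots $K_n$ such that both $c(K_n)$ and $\diam(K_n)/c(K_n)$ tend to infinity with $n$.
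\end{thm}

The proof in~\cite{IMNS} extends the edgepath method of Hatcher and Oertel~\cite{HO} to arborescent knots, follows a surface through isotopies of train tracks to find its slope, and then rules out compressing disks. We construct representations instead of surfaces. The closure of the $3$-braid $(\s_2\s_1^2\s_2)^n\s_1^{-1}$ has an explicit representation in which one longitude is, up to sign, the $2n^2$-th power of its meridian. This closure has two components and its diagram is not alternating. Substituting one fixed tangle for each positive letter $\s_1$ corrects both defects and retains the representation. The slope is then supplied by the standard theorem on the Newton polygon of the A-polynomial~\cite{CCGLS}. As in~\cite{IMNS}, the lower bound on the diameter is quadratic in the crossing number, although our constant is smaller.

Several ingredients have precedents. The weight defined below is a quandle $2$-cocycle weight in the sense of~\cite{CJKLS}, and the relation between such weights and longitudes is due to Eisermann~\cite{Eisermann}. Enlarging a diagram so that representations survive is the method of Ohtsuki, Riley and Sakuma~\cite{ORS} and of Ishikawa, Mattman and Shimokawa~\cite{IMS}. Hoste and Shanahan~\cite{HS} used it, together with the A-polynomial, to transfer boundary slopes between knots. Our tangle is made by adding an unknotted circle and applying $t_3$ moves~\cite{Przytycki}; compare Blair's use of an added unknot to make a diagram alternating~\cite{Blair}.

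Section~\ref{sec:color} explains how a coloring of a diagram by matrices yields a boundary slope. The tangle is built in Section~\ref{sec:tangle}, and Section~\ref{sec:proof} contains the examples and the proof of Theorem~\ref{thm:main}.

\section{Colorings and boundary slopes}\label{sec:color}

Let $M>1$ be a real number, put $t=M+M^{-1}$, and let $\CC$ be the set of matrices in $\SL$ with trace $t$. For each $a\in\CC$, fix a nonzero vector $v_a$ with $av_a=Mv_a$.

\begin{dfn}
A {\em coloring} of an oriented link or tangle diagram assigns an element of $\CC$ to each arc, subject to the following rule: a strand colored $b$ that passes under an arc colored $a$, at a crossing of sign $\varepsilon$, emerges with color $b'=a^{\varepsilon}ba^{-\varepsilon}$. The {\em weight} of this crossing is the nonzero number $w$ defined by
\[
(a/M)^{\varepsilon}\,v_b=w\,v_{b'}.
\]
The {\em weight} of the coloring is the product of the weights of all crossings.
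\end{dfn}

Suppose that a strand starts with color $b$ and passes in turn under colors $a_1,\dots,a_m$, with signs $\varepsilon_1,\dots,\varepsilon_m$. We call
\[
H=(a_m/M)^{\varepsilon_m}\cdots(a_1/M)^{\varepsilon_1}
\]
its {\em holonomy}. The final color of the strand is $b'=HbH^{-1}$. If $w_1,\dots,w_m$ are the weights of these crossings, then
\begin{equation}\label{eq:hol}
Hv_b=w_1\cdots w_m\,v_{b'}.
\end{equation}
In particular, a closed component contributes to the weight the eigenvalue of its holonomy on $v_b$.

Let $\mu$ and $\lambda$ be a meridian and preferred longitude of a knot $K$. An {\em eigenvalue pair} of $K$ consists of the eigenvalues of $\rho(\lambda)$ and $\rho(\mu)$ on a common eigenvector, for some representation $\rho\colon\pi_1(S^3\setminus K)\to\SL$. We use two basic properties of the A-polynomial $A_K(\ell,m)\neq0$, in which we include the factor $\ell-1$.
\begin{itemize}
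\item[(A1)] All but finitely many eigenvalue pairs are zeros of $A_K$ \cite[Section~2]{CCGLS}; see also \cite[Lemma~2.1]{DG}.
\item[(A2)] The slope of each side of the Newton polygon of $A_K$ is a boundary slope of $K$ \cite[Theorem~3.4]{CCGLS}.
\end{itemize}
The sign convention for slopes will not matter.

\begin{lem}\label{lem:slope}
Let $s$ be a positive integer and $\delta=\pm1$. Suppose that, for every $M>1$, a diagram of the knot $K$ has a coloring of weight $\delta M^s$. Then $\diam(K)\ge s$.
\end{lem}

\begin{proof}
The coloring rule is the Wirtinger relation, so a coloring defines a representation $\rho$. Travel once around $K$, starting on an arc with color $b=\rho(\mu)$. In the notation above, the usual formula for the longitude gives
\[
\rho(\lambda)=a_m^{\varepsilon_m}\cdots a_1^{\varepsilon_1}\,b^{-(\varepsilon_1+\dots+\varepsilon_m)}.
\]
By~\eqref{eq:hol}, $\rho(\lambda)v_b=Hv_b=\delta M^sv_b$. Thus $(\delta M^s,M)$ is an eigenvalue pair for every $M>1$, and (A1) shows that $\ell-\delta m^s$ divides $A_K$. The Newton polygon of a product is the Minkowski sum of the polygons of the factors. So, by (A2), $K$ has a boundary slope of absolute value $s$. It also has the boundary slope $0$ of a minimal genus Seifert surface.
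\end{proof}

\section{An alternating substitute for a crossing}\label{sec:tangle}

Our braids have at most three strands and are oriented upward, with the first letter of a word at the bottom. In the positive crossing $\s_i$, the strand in position $i$ passes over the strand in position $i+1$. The colors in these two positions change by
\[
(a,b)\xrightarrow{\ \s_i\ }(aba^{-1},a),\qquad
(a,b)\xrightarrow{\ \s_i^{-1}\ }(b,b^{-1}ab).
\]
Any choice of colors at the bottom of a braid word therefore extends to a unique coloring.

The top colors and the weight are unchanged when the word is rewritten using the relations of the braid group. To see this, it suffices by~\eqref{eq:hol} to compare holonomies. They are trivial for $\s_i^{\pm1}\s_i^{\mp1}$. For both $\s_1\s_2\s_1$ and $\s_2\s_1\s_2$, with bottom colors $(a,b,u)$, they are $I$, $a/M$ and $ab/M^2$.

\begin{lem}\label{lem:cube}
Let $a,u\in\CC$ satisfy $\tr(au)=1$. Then $\s_i^{\pm3}$ takes the pair of colors $(a,u)$ to itself, with weight $-M^{\mp6}$.
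\end{lem}

\begin{proof}
Since $\tr(au)=1$, we have $(au)^3=-I$. Since $a^2=ta-I$, we have $\tr(aua)=t\tr(au)-\tr u=0$, and so $(aua)^2=-I$. Comparing these identities gives $aua=uau$. With $e=aua^{-1}$, the three crossings of $\s_i^3$ therefore act as
\[
(a,u)\to(e,a)\to(u,e)\to(a,u).
\]
The closure is a colored trefoil. Starting at the bottom left, it passes under $e$, $a$ and $u$, so its holonomy is
\[
uae/M^3=(ua^2u)a^{-1}/M^3=-a^{-3}/M^3.
\]
Hence the weight is $-M^{-6}$. The claim for $\s_i^{-3}$ follows because $\s_i^3\s_i^{-3}$ is the trivial braid.
\end{proof}

\begin{dfn}
Let $\Theta$ be the $2$-string tangle diagram with nine crossings obtained from the word
\[
\theta=\s_2^{2}\,\s_1^{-2}\,\s_2\,\s_1^{-2}\,\s_2^{2}
\]
by joining the top and bottom of position $3$ with an arc on the right. See Figure~\ref{fig:theta}.
\end{dfn}

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[xscale=.65,yscale=.5,thick]
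\cross{3}{2}{2}\cross{1}{2}{3}\cross{2}{3}{4}\cross{1}{2}{5}\cross{3}{2}{6}
\draw (3,7) .. controls +(0,.7) and +(0,.7) .. (3.8,7) -- (3.8,2)
  .. controls +(0,-.7) and +(0,-.7) .. (3,2);
\foreach \i in {1,2}{\draw (\i,-.8)--(\i,2); \draw[->] (\i,7)--(\i,9.8);}
\draw[->] (5,4.5)--(6.8,4.5);
\begin{scope}[shift={(7,0)}]
\cross{2}{3}{0}\cross{2}{3}{1}\cross{2}{1}{2}\cross{2}{1}{3}\cross{2}{3}{4}
\cross{2}{1}{5}\cross{2}{1}{6}\cross{2}{3}{7}\cross{2}{3}{8}
\draw (3,9) .. controls +(0,.7) and +(0,.7) .. (3.8,9) -- (3.8,0)
  .. controls +(0,-.7) and +(0,-.7) .. (3,0);
\foreach \i in {1,2}{\draw (\i,-.8)--(\i,0); \draw[->] (\i,9)--(\i,9.8);}
\end{scope}
\end{tikzpicture}
\end{center}
\caption{\label{fig:theta}A positive crossing with a trivial circle slid between its strands (left). Inserting three half twists at each crossing of the circle gives $\Theta$ (right).}
\end{figure}

The tangle $\Theta$ connects its ends like the trivial braid, alternates like $\s_1^{-1}$, and transmits colors like $\s_1$. The next lemma makes this precise.

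\begin{lem}\label{lem:theta}
The tangle $\Theta$ has the following properties.
\begin{enumerate}
\item It has no closed component, and each bottom end is joined to the top end directly above it.
\item In the closure of a word in $\s_1^{-1}$ and $\s_2$, replacing any number of letters $\s_1^{-1}$ by $\Theta$ gives an alternating diagram.
\item If $a,b\in\CC$ have no common eigenvector, then $\Theta$ has a coloring with bottom colors $(a,b)$ whose top colors and weight are the same as for $\s_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The permutation of $\theta$ is the transposition $(2\ 3)$. Closing position $3$ thus joins the second and third strands into one arc.

(2) In both $\s_1^{-1}$ and $\s_2$, the strand leaving position $2$ passes over and the strand entering position $2$ passes under. A strand leaves and enters position $2$ alternately, so the closure of any word in these letters is alternating. Since $\theta$ is such a word, $\Theta$ is alternating for the same reason. The rule also shows that, following $\Theta$ in from the bottom left or top right end, we first meet an underpass, while from either of the other ends we first meet an overpass. This is also the pattern of $\s_1^{-1}$, so the replacement preserves alternation.

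(3) We first find $u\in\CC$ with $\tr(au)=\tr(bu)=1$. Choose a basis in which $a=\operatorname{diag}(M,M^{-1})$. Then $b_{12}b_{21}\ne0$ by hypothesis. The equations $\tr u=t$ and $\tr(au)=1$ determine $u_{11}$ and $u_{22}$. The equations $\tr(bu)=1$ and $\det u=1$ then prescribe the sum and the product of $b_{12}u_{21}$ and $b_{21}u_{12}$, so they have a complex solution.

The word $\s_2^{-1}\s_1\s_2\s_1\s_2^{-1}$ represents the braid $\s_1$. Hence it takes $(a,b,u)$ to $(aba^{-1},a,u)$, with the same weight as $\s_1$. The pairs of colors entering its first, second, fourth and fifth crossings are
\[
(b,u),\qquad (a,u),\qquad (aua^{-1},\,au^{-1}bua^{-1}),\qquad (aua^{-1},a).
\]
Their products $bu$, $au$, $a(bu)a^{-1}$ and $au$ all have trace $1$. Insert $\s_2^{3}$, $\s_1^{-3}$, $\s_1^{-3}$ and $\s_2^{3}$, respectively, just below these four crossings. The word becomes $\theta$. By Lemma~\ref{lem:cube}, the top colors are unchanged, and the four new factors in the weight have product $1$. Position $3$ has color $u$ at both ends, so we obtain the required coloring of $\Theta$.
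\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For $n\ge2$, let $K_n$ be the closure of
\begin{equation}\label{eq:Kn}
(\s_2\,\Theta^2\,\s_2)^{n-1}\;\s_2\,\Theta^3\,\s_1^{-1}\,\s_2\,\s_1^{-1},
\end{equation}
where each copy of $\Theta$, including its closing arc, is drawn in a small box on the first two strands. By Lemma~\ref{lem:theta}(1), the ends of~\eqref{eq:Kn} are connected as in $\s_2^{2n-2}(\s_2\s_1^{-1})^2$, whose permutation is a $3$-cycle. So $K_n$ is a knot. It is alternating by Lemma~\ref{lem:theta}(2), and
\begin{equation}\label{eq:c}
c(K_n)\le 9(2n+1)+2n+2=20n+11.
\end{equation}

\begin{prop}\label{prop:weight}
For every $M>1$, this diagram of $K_n$ has a coloring of weight $(-1)^{n+1}M^{2(n-1)^2}$.
\end{prop}

\begin{proof}
We begin by coloring the closure of $\beta=(\s_2\s_1^2\s_2)^n\s_1^{-1}$. Put $p=t/(M^n-M^{-n})$ and
\[
x=\begin{pmatrix}M&0\\0&M^{-1}\end{pmatrix},\qquad
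J=\begin{pmatrix}p&1\\-1-p^2&-p\end{pmatrix},\qquad
y=x^nJ,\qquad z=Jx^n.
\]
Then $x,y,z\in\CC$ and $J^2=-I$. Let $y_k=x^kyx^{-k}$ and $z_k=x^kzx^{-k}$. The product $y_kz_k=-x^{2n}$ commutes with $x$, so one block $\s_2\s_1^2\s_2$ acts as
\begin{equation}\label{eq:block}
\begin{split}
(y_k,z_k,x)&\xrightarrow{\ \s_2\ }(y_k,\,z_kxz_k^{-1},\,z_k)
\xrightarrow{\ \s_1\ }(x,y_k,z_k)\\
&\xrightarrow{\ \s_1\ }(y_{k+1},x,z_k)
\xrightarrow{\ \s_2\ }(y_{k+1},z_{k+1},x).
\end{split}
\end{equation}
The $n$ blocks take $(y,z,x)$ to $(y_n,z_n,x)$. Since $z_n=y$ and $y_nz_n=yz$, the final letter $\s_1^{-1}$ takes this triple back to $(y,z,x)$. We have thus colored the closure of $\beta$.

Next we compute the weight, one component at a time. The component starting in position $3$ passes under $z_k$ and then $y_k$ in the block~\eqref{eq:block}. Its holonomy is $(-x^{2n}/M^2)^n$, with eigenvalue $(-1)^nM^{2n^2-2n}$ on $v_x$. The other component, starting in position $1$, passes $n$ times under $x$, once under $y$ with negative sign, and $n$ more times under $x$. Its holonomy is
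\[
M^{1-2n}\,x^ny^{-1}x^n=M^{1-2n}\,x^nJ^{-1}=-M^{1-2n}\,y,
\]
with eigenvalue $-M^{2-2n}$ on $v_y$. The weight is the product of the two eigenvalues, which is $(-1)^{n+1}M^{2(n-1)^2}$.

Now rewrite $\s_1^2$ as $\s_1^3\s_1^{-1}$ in the last block, which does not affect the weight. Replacing every positive letter $\s_1$ of the new word by $\Theta$ gives~\eqref{eq:Kn}. By Lemma~\ref{lem:theta}(3), it only remains to check that the two colors entering each such letter have no common eigenvector. The moves $\s_1^{\pm1}$ preserve the group generated by the first two colors, so by~\eqref{eq:block} this group is $\langle x,y_k\rangle=\langle x,y\rangle$. The eigenvectors of $x$ lie on the coordinate axes, and both off-diagonal entries of $y$ are nonzero because $p$ is real. So there is no common eigenvector.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:weight} and Lemma~\ref{lem:slope} give $\diam(K_n)\ge2(n-1)^2$. In particular, the alternating knot $K_n$ is nontrivial, and by~\eqref{eq:c},
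\[
\frac{\diam(K_n)}{c(K_n)}\ \ge\ \frac{2(n-1)^2}{20n+11}\ \longrightarrow\ \infty .
\]
Only finitely many knots have crossing number below a given bound, and each has finite diameter. Hence $c(K_n)\to\infty$ as well.
\end{proof}

\end{document}
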